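\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\Pone}{\ensuremath{\mathcal{P}_1}}
\newcommand{\Ptwo}{\ensuremath{\mathcal{P}_2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cred}{\mathsf{Cred}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\test}{\mathsf{test}}

\title{Tight Bounds on Credit, Memory and Time\\ for Multi-Dimensional Energy Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a multi-dimensional energy parity game, a controller must meet an $\omega$-regular
requirement without exhausting any of $k$ resources. Chatterjee, Randour and Raskin showed
that its memory is exponential in the worst case. We determine the exponent up to a constant
factor, over the whole range of parameters. Consider games with $n\ge3$ states and weights
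bounded by $W$, and let $d=\min(k,n^2)$. First, the worst-case initial credit is
$(nW)^{\Theta(d)}$ and the worst-case memory is $(nW)^{\Theta(d^2)}$, whatever the number of
priorities. The best previous upper bounds had exponents $O(k^3)$ and $O(k^4)$ without parity,
and grew with the number of priorities otherwise. Second, synthesis reduces to a single parity
game of size $(nW)^{O(d^2)}$, and under the Exponential Time Hypothesis no algorithm has a
subquadratic exponent. Finally, for a fixed initial credit, the Pareto-minimal credits have
worst-case size $(nW)^{2^{\Theta(k\log k)}}$ when $n\ge k^2$.
\end{abstract}

\section{Introduction}

Reactive synthesis is commonly phrased as a game on a finite graph. Player~1 stands for the
controller, player~2 for its environment, and a winning strategy of player~1 is a correct
program. Functional requirements are expressed by a \emph{parity} condition. Resources are
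modelled by labelling each edge with a vector of $k$ integers. One then asks either that the
accumulated weights, added to an initial credit, never become negative (\emph{energy}), or that
their long-run averages be nonnegative (\emph{mean-payoff}). Only strategies with finite memory
can be implemented, and their cost is measured by the number of memory states and by the
initial credit.

Consider games with $n$ states, weights bounded by $W$, and $\kappa$ priorities. Chatterjee,
Randour and Raskin~\cite{CRR14} proved that exponential memory suffices and that $2^{k/2}$
memory states may be needed. Their upper bound is exponential in $n$ even for fixed $k$.
Without parity, Jurdzi\'nski, Lazi\'c and Schmitz~\cite{JLS15} brought the credit down to
$(nW)^{O(k^3)}$, which gives memory and running time $(nW)^{O(k^4)}$. Colcombet,
Jurdzi\'nski, Lazi\'c and Schmitz~\cite{CJLS17} then decided the winner, with parity, in time
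$(nW)^{O((k+\kappa)^3\log(k+\kappa))}$. Both \cite{CRR14} and \cite{CJLS17} simulate priorities
by extra dimensions, which puts $\kappa$ in the exponent. Two questions remain: what is the
right power of $k$, and do the priorities matter at all?

\smallskip\noindent\textbf{Our contributions.}
We answer both questions. Let $d=\min(k,n^2)$.
\textbf{($i$) Tight memory bounds.} For all $n\ge3$ and $k,W\ge1$, the worst-case credit is
$(nW)^{\Theta(d)}$ and the worst-case memory is $(nW)^{\Theta(d^2)}$
(Theorem~\ref{thm:mem}). The upper bounds hold for any number of priorities, and the lower
bounds need no parity condition once $d$ exceeds a constant. In particular, memory polynomial in
$nW$ suffices in every fixed dimension. The memory bounds carry over to finite-memory strategies
in multi mean-payoff parity games.
\textbf{($ii$) Optimal synthesis.} A strategy within these bounds is found by solving one parity
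game of size $(nW)^{O(d^2)}$. With the recent polynomial-time algorithms for parity
games~\cite{Com26}, the running time has the same form. Under the Exponential Time Hypothesis
(ETH), the exponent must be quadratic in $k$ even to decide the winner (Theorem~\ref{thm:alg}).
\textbf{($iii$) Fixed initial credit.} All Pareto-minimal winning credits are bounded by
$(nW)^{2^{O(k\log k)}}$, again for any number of priorities, and the term $k\log k$ is necessary
(Theorem~\ref{thm:fixed}).

\smallskip\noindent\textbf{Related works.}
Multi energy games were studied in \cite{BJK10,CDHR10}, and one-dimensional energy parity games
in~\cite{CD12}. Our upper bound draws on several known ideas. Projecting the weights on a linear
form is the hyperplane separation technique of Chatterjee and Velner~\cite{CV13}, who solve
multi mean-payoff games without parity, for infinite-memory strategies, in time
$(knW)^{O(k^2)}$. Recursing inside the hyperplane, while counting small vectors and cancelling
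their combinations, comes from~\cite{JLS15}. Zonotopes serve as invariants in vector balancing
games~\cite{Bar79}, least credits serve as potentials in~\cite{BCDGR11}, and our treatment of
priorities is in the style of Zielonka~\cite{Zie98}. What is new is that all levels of the
recursion share one zonotope, so that their costs add up instead of multiplying.

For a fixed initial credit, the problem with parity was shown decidable in~\cite{AMSS13}. It is
2EXPTIME-complete \cite{CS14,JLS15,CJLS17}. The bound $(nW)^{2^{O(k\log k)}}$ was obtained
without parity in~\cite{JLS15}, by an induction going back to Rackoff~\cite{Rac78}, which we
reuse.

\section{Preliminaries}

\noindent\textbf{Games.}
A game $G=(S_1,S_2,E,k,w,p)$ has a finite set of states $S=S_1\uplus S_2$, shared between the
players \Pone{} and \Ptwo, edges $E\subseteq S\times S$, weights $w\colon E\to\Z^k$ and
priorities $p\colon S\to\N$. Every state has an outgoing edge, and the owner of the current
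state picks the next one. The weight $w(\eta)$ of a finite path $\eta$ is the sum of the weights
of its edges. Vectors are compared componentwise, $\|\cdot\|$ is the maximum norm, and
$e_1,e_2,\dots$ are the unit vectors.

Throughout, $G$ has at most $n$ states and weights of norm at most $W$, where $n\ge3$ and
$W\ge1$, and $d=\min(k,n^2)$. The weights span a subspace $V_0\subseteq\Q^k$ of dimension at
most $d$. It projects injectively on $\dim V_0$ of the coordinates, so it contains at most
$(2t+1)^d$ integer vectors of norm at most $t$. All constants in asymptotic notation are
absolute.

\smallskip\noindent\textbf{Strategies and objectives.}
A strategy maps each prefix ending in a state of its player to an outgoing edge. It has
\emph{memory $t$} if it is computed by a machine with $t$ states that reads the visited states,
each move depending on the memory and on the current state. A play \emph{satisfies parity} if
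the least priority seen infinitely often is even. A strategy of \Pone{} \emph{wins with credit}
$v\in\N^k$ if every consistent play satisfies parity and has $v+w(\eta)\ge0$ for all its
prefixes $\eta$. A state is \emph{winning} if \Pone{} wins from it with some credit. A game
\emph{without parity} has all priorities $0$.

The \emph{mean-payoff parity} objective asks for parity and for a nonnegative limit inferior of
the average weight in each coordinate. Other rational thresholds reduce to $0$ by shifting and
scaling the weights. A finite-memory strategy achieves this objective iff it wins with some
credit: besides parity, both say that all reachable cycles in its product with $G$ have
nonnegative weight~\cite{CDHR10}.

\smallskip\noindent\textbf{Synthesis problem.}
The task is to find the winning states, together with a credit and a finite-memory strategy for
each. Let $\Cred(n,k,W)$ be the least $c$ such that the credit $(c,\dots,c)$ suffices from every
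winning state of every game with these parameters. Let $\Mem(n,k,W)$ be the least memory that
suffices, with some credit, from all those states.

\smallskip\noindent\textbf{Known results.}
Besides the memoryless determinacy of parity games~\cite{Zie98}, we use the following facts.
\begin{enumerate}
\item[(F1)] Farkas' lemma. Let $Q\subseteq\Q^k$ be finite. There are $\alpha_h\ge0$ with
$\sum_{h\in Q}\alpha_hh\le x$ iff $\mu\cdot x\ge0$ for every $\mu\ge0$ that is nonnegative on
$Q$. If no nonempty sum of vectors of $Q$, with repetitions allowed, is $\ge0$, then some
$\lambda\ge0$ is negative on all of $Q$.
\item[(F2)] In a game without parity, if a state is not winning, then \Ptwo{} has a memoryless
strategy that defeats every credit from it \cite[Lemma~3]{CDHR10}.
\item[(F3)] The largest absolute value of an entry in the inverse of an invertible $j\times j$
matrix over $\{0,1\}$ is $j^{(1/2+o(1))j}$ \cite{AV97}.
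\end{enumerate}

\section{Tight memory bounds}\label{sec:mem}

We begin with the upper bound. Player \Pone{} maintains a \emph{ledger}, a vector that bounds
the accumulated weight from below. Up to a small error, he writes it as a sum of small vectors
with bounded multiplicities. When he needs to lower these multiplicities, a linear form
$\lambda$ tells him in which direction to push. The edges that make no progress in that
direction form a game in a smaller subspace, which he plays recursively. We fix the constants
\[
U=3dnW,\qquad r=2n(d+1)U,\qquad K=(4r+1)^d,\qquad \Delta=(d+1)!\,(2r)^d,\qquad m_0=6K\Delta,
\]
and $C=2rK(m_0+n+d)$. Since $d\le n^2$, we have $C=(nW)^{O(d)}$.

\paragraph{{\bf Arenas and frames.}}
An \emph{arena} $H=(A,F,X)$ consists of a nonempty set $A\subseteq S$, a set
$F\subseteq E\cap(A\times A)$ of \emph{inner edges}, and a set $X\subseteq E\setminus F$ of
\emph{exits} with source in $A$. Every edge leaving a state of $A\cap S_2$ must be in $F\cup X$,
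and \Pone{} may only use edges of $F\cup X$. A play stops when it takes an exit, even if the
exit leads to a state of $A$. An \emph{inner prefix} is a prefix without exit.

A strategy of \Pone{} in $H$ is \emph{good} if all infinite consistent plays satisfy parity and
the weights of the consistent inner prefixes have a common lower bound. What remains of a good
strategy after a consistent inner prefix, its \emph{residual}, is again good. The arena is
\emph{good} if \Pone{} has a good strategy from every state of $A$. For
$\emptyset\ne B\subseteq A$, the arena $H|B$ has states $B$, and the inner edges of $H$ that
leave $B$ become additional exits. If $H$ is good, then so is $H|B$.

Given $\pi\colon A\to\Z^k$ and an inner edge $f=(s,t)$, let $w_\pi(f)=w(f)+\pi(s)-\pi(t)$. A
\emph{frame} of $H$ is a pair $(V,\pi)$, where $V$ is a subspace of $V_0$, such that
\[
w_\pi(f)\in V\quad\text{for all }f\in F,\qquad\qquad
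\|\pi(s)\|\le(d-\dim V)\,nW\quad\text{for all }s\in A.
\]
Note that $\|w_\pi(f)\|\le U$ whenever $\pi$ has norm at most $dnW$.

The first lemma lets \Pone{} avoid any loss along a given linear form, at a small additive cost
in $\pi$.

\begin{lemma}\label{lem:pot}
Let $H=(A,F,X)$ be a good arena with frame $(V,\pi)$, and let $\lambda\in\N^k$. There is
$\pi'\colon A\to\Z^k$, with $\pi'(s)-\pi(s)\in V$ and $\|\pi'(s)\|\le(d-\dim V+1)nW$ for all
$s$, such that $H'=(A,F_0,X\cup F_+)$ is a good arena, where
\[
F_0=\{f\in F\mid\lambda\cdot w_{\pi'}(f)=0\},\qquad
F_+=\{f\in F\mid\lambda\cdot w_{\pi'}(f)>0\}.
\]
\end{lemma}

\begin{proof}
Let $g(s)$ be the least natural number for which some good strategy $\sigma_s$ from $s$ ensures
$g(s)+\lambda\cdot w_\pi(\eta)\ge0$ on all consistent inner prefixes $\eta$. It exists because
$\lambda\ge0$ and $w_\pi(\eta)-w(\eta)$ is bounded. The \emph{slack} of an inner edge $f=(s,t)$
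is the integer $g(s)+\lambda\cdot w_\pi(f)-g(t)$, and $f$ is \emph{tight} if its slack is $0$.

If an inner prefix $\eta$ from $s$ to $t$ is consistent with $\sigma_s$, then the residual
strategy shows that $g(t)\le g(s)+\lambda\cdot w_\pi(\eta)$. In other words, the total slack of
$\eta$ is nonnegative. Hence every inner edge of \Ptwo{} has nonnegative slack, and in a play
consistent with $\sigma_s$, the first inner edge that is not tight has slack at least $1$. So if
we delete the edges of negative slack and turn those of positive slack into exits, we get an
arena in which each $\sigma_s$ is good.

We claim that from every $s$, a possibly empty path of tight edges leads to a state where $g=0$.
Suppose not. Let \Pone{} follow $\sigma_s$ until the first inner edge that is not tight, and
then switch to $\sigma_t$, where $t$ is the target of that edge. This strategy is good. Consider
the quantity $g(s)-1+\lambda\cdot w_\pi(\eta)$. Before the switch it equals $g(s')-1\ge0$, where
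$s'$ is the current state. At the switch it is at least $g(t)$, so it stays nonnegative
afterwards. This contradicts the minimality of $g(s)$.

Choose such a path $\eta_s$ that is simple, let $t_s$ be its last state, and put
\[
\pi'(s)=\pi(s)-w_\pi(\eta_s)=\pi(t_s)-w(\eta_s).
\]
The first expression gives $\pi'(s)-\pi(s)\in V$, and the second gives the bound on the norm.
Since $\eta_s$ is tight, $\lambda\cdot(\pi'(s)-\pi(s))=g(s)$. Thus $\lambda\cdot w_{\pi'}(f)$ is
the slack of $f$, and $H'$ is the arena found above.\qed
\end{proof}

\paragraph{{\bf Choosing a direction.}}
Call a vector \emph{short} if it is integral and has norm at most $r$. For a subspace
$V\subseteq V_0$, let $\Gamma(V)$ be the set of nonzero sums of two short vectors of $V$. This
set is symmetric, contains the nonzero short vectors of $V$, and has fewer than $K$ elements. We
say that $x$ \emph{dominates $t$ vectors of $Q$} if $x\ge h_1+\dots+h_i$ for some $0\le i\le t$
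and some $h_1,\dots,h_i\in Q$, not necessarily distinct.

In the next lemma, $P$ should be read as the set of vectors that \Pone{} has room to record.
Either they can absorb any short vector, or they can do so with the help of any progress along a
well-chosen $\lambda$.

\begin{lemma}\label{lem:dir}
Let $V\subseteq V_0$ be a subspace and let $P\subseteq\Gamma(V)$ satisfy $P\cup-P=\Gamma(V)$.
One of the following holds.
\begin{enumerate}
\item[(a)] Every short $x\in V$ dominates $\Delta$ vectors of $P$.
\item[(b)] There is $\lambda\in\N^k$, not identically zero on $V$, with the following property.
Let $V'$ be the span of the short $v\in V$ with $\lambda\cdot v=0$, and let $Q=P\setminus V'$.
For every short $c\in V$ with $\lambda\cdot c>0$, we have $c\in Q$, and $x+\Delta c$ dominates
$2\Delta$ vectors of $Q$ for every short $x\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a rounding step. Let $Q'\subseteq\Gamma(V)$ be such that every $\mu\ge0$ that is
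nonnegative on $Q'$ vanishes on $V$. We claim:
\begin{equation}\label{eq:round}
\text{if $x\in V$ is short, and $x\in Q'$ or $-x\in Q'$, then $x$ dominates $\Delta$ vectors of $Q'$.}
\end{equation}
The case $x\in Q'$ is trivial, so let $-x\in Q'$. By (F1), the polyhedron
$\{\alpha\ge0\mid\sum_{h\in Q'}\alpha_hh\le x\}$ is nonempty, so it has a vertex $\alpha$. The
nonzero entries of $\alpha$ solve a nonsingular square subsystem, whose order is at most $d$
because $Q'\subseteq V$. Let $D=d!\,(2r)^d$. By Cramer's rule there is an integer
$1\le\delta\le D$ such that all the $\delta\alpha_h$ are integers between $0$ and $D$. Thus
$\delta x$ dominates $dD$ vectors of $Q'$. Adding $\delta-1$ copies of $-x$ proves
\eqref{eq:round}, since $\Delta=(d+1)D$.

Let $\Lambda$ be the set of $\lambda\in\Q_{\ge0}^k$ that are nonnegative on $P$ and not
identically zero on $V$. If $\Lambda=\emptyset$, then \eqref{eq:round} with $Q'=P$ gives (a).
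Otherwise, choose an integral $\lambda\in\Lambda$ that vanishes on as many short vectors of $V$
as possible. Every $h\in\Gamma(V)$ with $\lambda\cdot h>0$ is in $Q$, because $-h\notin P$ and
$h\notin V'$.

Fix a short $c\in V$ with $\lambda\cdot c>0$. Then $c\in Q$, and $c\pm v\in Q$ for every short
$v\in V'$. Let $\mu\ge0$ be nonnegative on $Q'=Q\cup\{-c\}$. Then $\mu\cdot c=0$, and therefore
$\mu\cdot v=0$ for all these $v$. So $\mu$ vanishes on $V'$ and is nonnegative on all of $P$. It
also vanishes on more short vectors of $V$ than $\lambda$ does. Hence $\mu\notin\Lambda$, which
means that $\mu$ vanishes on $V$.

Now let $x\in V$ be short. If $x\notin V'$, then \eqref{eq:round} applies. If $x\in V'$, then
$x=(c+x)+(-c)$. In both cases $x$ dominates $\Delta$ vectors of $Q'$. Adding $\Delta$ copies of
$c$ cancels all occurrences of $-c$ and gives (b).\qed
\end{proof}

\paragraph{{\bf Bounding the ledger.}}
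In an arena with frame $(V,\pi)$, the \emph{ledger} is a vector $y\in V\cap\Z^k$. Each inner
edge $f$ adds $w_\pi(f)$ to it, and exits leave it unchanged. Between two moves, \Pone{} may
\emph{lower} it, that is, replace it by any $y'\le y$ in $V\cap\Z^k$. He tries to keep it close
to the discrete zonotope
\[
Z_m(V)=\Big\{\sum_{h\in\Gamma(V)}t_hh\ \Big|\ t_h\in\{0,\dots,m\}\Big\}.
\]
Observe that $Z_m(V)=Z_{m-1}(V)+Z_1(V)$ and that $Z_1(V)$ contains every short vector of $V$.
The tolerated error is $L(a,j)=(2a(j+1)-1)U$. For $1\le a,a'\le n$ and $0\le j'<j\le d$ it
satisfies
\begin{equation}\label{eq:L}
U\le L(a,j)\le r-U,\qquad L(a,j)+U+L(a',j)=L(a+a',j),\qquad L(a,j')+2U\le L(a,j),
\end{equation}
and the first two relations also hold for $j=0$.

\begin{lemma}\label{lem:main}
Let $H=(A,F,X)$ be a good arena with frame $(V,\pi)$, and let $m\ge m_0+|A|+\dim V$. From any
state of $A$ and any ledger in $Z_m(V)$, \Pone{} can ensure that every infinite play satisfies
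parity and that the ledger always stays within distance $L(|A|,\dim V)$ of $Z_m(V)$.
\end{lemma}

The proof rests on a \emph{repayment} procedure, which moves the ledger from $Z_m(V)$ into
$Z_{m-1}(V)$. The unit of room gained in this way pays for one visit to an even priority.

\begin{proof}
We use induction on $|A|+\dim V$. Write $j=\dim V$ and $L=L(|A|,j)$.

\smallskip\noindent\emph{Repayment.}
We first show that from any state $s\in A$ and ledger $y\in Z_m(V)$, \Pone{} can stay within
distance $L$ of $Z_m(V)$ and force one of three outcomes: an exit of $H$, an infinite play that
satisfies parity, or a ledger in $Z_{m-1}(V)$ after finitely many moves.

Write $y=x+z$ with $x\in Z_1(V)$ and $z=\sum_ht_hh\in Z_{m-1}(V)$. The vector $x$ is a sum of at
most $2K-2$ short vectors of $V$. After cancelling, we may assume that $t_h=0$ or $t_{-h}=0$ for
each $h$. Apply Lemma~\ref{lem:dir} to $P=\{h\in\Gamma(V)\mid t_h=0\}$. In case (a), $x$
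dominates $2K\Delta\le m-1$ vectors of $P$. Replacing $x$ by their sum lowers the ledger into
$Z_{m-1}(V)$ at once.

In case (b), we obtain $\lambda$, $V'$ and $Q$, with $\dim V'<j$. Let $\pi'$ and $H'$ be given by
Lemma~\ref{lem:pot} for this $\lambda$. Then $\pi'$ has norm at most $(d-\dim V')nW$. For each
$f\in F$, the vector $w_{\pi'}(f)$ lies in $V$ and has norm at most $U$, so it lies in $V'$ when
$f\in F_0$. Thus $(V',\pi')$ is a frame of $H'$. The function $\rho=\pi'-\pi$ takes its values in
$V$ and has norm at most $U$. Split $z=z'+z''$, where
$z'=\sum_{h\in\Gamma(V')}t_hh\in Z_{m-1}(V')$.

Player \Pone{} now plays a sequence of \emph{runs}. Each run follows the strategy given by the
induction hypothesis for $H'$, $(V',\pi')$ and $m-1$. The runs keep their own ledger $y'$,
initially $z'$, and whatever is subtracted in lowering $y'$ is also subtracted from $y$. Suppose
that a run ends with an edge $f\in F_+$. Write $y'=\tilde z+e$, with $\tilde z\in Z_{m-1}(V')$,
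$e\in V'$ and $\|e\|\le L(|A|,\dim V')$. Then \Pone{} \emph{collects} the vector
$c=e+w_{\pi'}(f)$, sets $y'$ to $\tilde z$, and starts the next run from the target of $f$. The
vector $c\in V$ is short by \eqref{eq:L}, and $\lambda\cdot c>0$, so $c\in Q$. He stops as soon
as some vector has been collected $2K\Delta$ times.

At all times, if $t$ is the current state,
\begin{equation}\label{eq:inv}
y=x+z''+(\text{sum of the collected vectors})+y'+\rho(t)-\rho(s).
\end{equation}
The set $Q$ is disjoint from $\Gamma(V')$, and $t_h=0$ for $h\in Q$. So the sum of $z''$, the
collected vectors and any element of $Z_{m-1}(V')$ lies in $Z_{m-1}(V)$. Therefore $y$ is within
distance $L(|A|,\dim V')+2U\le L$ of $Z_m(V)$.

If \Pone{} never stops and no exit of $H$ is taken, then there are finitely many runs, because
$Q$ is finite. The last run is infinite, so the play satisfies parity.

Suppose that he stops, having collected $c$ exactly $2K\Delta$ times. Then
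$y'\in Z_{m-1}(V')$, and $x+\rho(t)-\rho(s)$ is a sum of $2K$ short vectors of $V$, some possibly
zero. Pair each of them with $\Delta$ of the collected copies of $c$. By (b), their total
dominates $4K\Delta$ vectors of $Q$, and \Pone{} lowers the ledger by substituting these vectors
in \eqref{eq:inv}. Each element of $Q$ now has multiplicity at most $6K\Delta\le m-1$. Hence the
ledger is in $Z_{m-1}(V)$, and the repayment is complete.

\smallskip\noindent\emph{The least priority in $A$ is even.}
Let $u\in A$ have this priority. Player \Pone{} repeats the following round, which starts with a
ledger in $Z_m(V)$, until an exit of $H$ is taken. He first repays. If the current state is then
$u$, one arbitrary move is made. Otherwise he plays by induction in $H|(A\setminus\{u\})$, with
$m-1$, until an edge to $u$ is taken.

By \eqref{eq:L}, after the repayment the ledger stays within distance $L\le r$ of $Z_{m-1}(V)$,
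up to and including the last edge of the round. So the round ends with a ledger in $Z_m(V)$. If
infinitely many rounds are completed, then $u$ is visited infinitely often and parity holds. If
some round lasts forever, then parity holds by the repayment property or by induction.

\smallskip\noindent\emph{The least priority $q$ in $A$ is odd.}
If $|A|=1$, then goodness implies that \Pone{} can force an exit at once. So let $|A|\ge2$, and
fix a good strategy $\sigma$ from some state. There is a consistent inner prefix $\eta$ such that
no proper consistent inner extension of $\eta$ ends in priority $q$. Indeed, otherwise we could
build an infinite consistent play that sees $q$ infinitely often. Let $B$ be the set of last
states of these extensions. If $\eta$ has no such extension, let $B$ consist of the last state of
$\eta$.

In both cases $\emptyset\ne B\ne A$, no inner edge of \Ptwo{} leaves $B$, and from each state of
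$B$ some residual of $\sigma$ stays in $B$ until an exit. So we obtain a good arena $H_B$ by
keeping the states of $B$ and deleting the inner edges that leave $B$.

From a state of $B$, \Pone{} plays by induction in $H_B$. From any other state, he plays by
induction in $H|(A\setminus B)$. If an inner edge of $H$ then enters $B$, the ledger has the form
$z+e$ with $z\in Z_m(V)$ and $\|e\|\le L(|A\setminus B|,j)+U$. He sets $e$ aside and plays by
induction in $H_B$ with ledger $z$. The total error is at most
$L(|A\setminus B|,j)+U+L(|B|,j)=L$, and every infinite play satisfies parity.\qed
\end{proof}

\paragraph{{\bf A finite parity game.}}
Let $Y=\{y\in V_0\cap\Z^k\mid\|y\|\le C\}$. The \emph{box game} has positions
$(s,y)\in S\times Y$, with priority $p(s)$. The owner of $s$ picks an edge $(s,t)$. Then \Pone{}
picks $y'\in Y$ with $y'\le y+w(s,t)$, and loses if there is none. The play continues from
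$(t,y')$, and \Pone{} has to satisfy parity.

\begin{lemma}\label{lem:box}
A state $s$ is winning in $G$ iff \Pone{} wins the box game from $(s,0)$. In that case he wins
$G$ from $s$ with credit $(C,\dots,C)$ and memory $n(2C+1)^d+1$.
\end{lemma}

\begin{proof}
Let $A$ be the set of winning states, and suppose $s\in A$. Winning strategies never leave $A$,
so $(A,E\cap(A\times A),\emptyset)$ is a good arena, with frame $(V_0,0)$. Apply
Lemma~\ref{lem:main} with $m=m_0+n+d$ and ledger $0$. The ledger always has norm at most
$2rm(K-1)+r\le C$. Merging the lowerings between two moves, and postponing those made before the
first move, gives a winning strategy in the box game.

Conversely, if \Pone{} wins the box game, then he has a memoryless winning strategy there. He can
follow it in $G$ by storing the previous position, with one extra memory state for the start. The
weight of each prefix is at least the current $y$, hence at least $-C$ in every coordinate.\qed
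\end{proof}

\paragraph{{\bf Lower bound.}}
In the games below, \Ptwo{} displaces the energy in $j$ independent directions. Player \Pone{}
must undo this exactly, but can only afford to intervene once in $T$ steps, where $T$ is
exponential in $j$. In the meantime he has to remember the displacement.

Let $a_1,\dots,a_j\in\Z^j$ be linearly independent, and suppose that some unit vector $u$ equals
$\sum_i\beta_ia_i$, with all $\beta_i\ge0$ and $T=\beta_1>0$. We give weights in
$\Z^j\times\Z^j$ and pair every coordinate with its negation, so the dimension is $4j$. There is
no parity condition. The initial state $s_1$ belongs to \Ptwo, and $s_2,s_3$ belong to \Pone. The
moves are:
\begin{itemize}
\item from $s_1$ to $s_2$, a \emph{push} of weight $(e_i,a_1)$, for each $1\le i\le j$;
\item from $s_2$ to $s_1$ and from $s_3$ to $s_1$, a move of weight $0$;
\item from $s_2$ to $s_3$, an \emph{entry} of weight $(0,-u)$;
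\item loops on $s_3$ of weights $(0,-u)$, $(-e_i,0)$ for $1\le i\le j$, and $(0,a_i)$ for
$2\le i\le j$.
\end{itemize}
Parallel moves can be removed in two ways. In the \emph{long} version, each move becomes a path
of $\ell\ge2$ edges. This uses at most $6j\ell$ states and realises moves of norm up to $\ell W$
with weights of norm at most $W$. In the \emph{dense} version, the pushes and the loops are each
routed through a complete bipartite graph with $\lceil\sqrt{2j}\,\rceil$ states on each side,
owned by the moving player. Each edge of this graph carries the weight of one of the moves, and
every move is represented. This uses at most $13\sqrt j$ states.

\begin{lemma}\label{lem:low}
In both versions, $s_1$ is winning. Every finite-memory winning strategy has memory at least
$(T/j)^j$, and every winning credit has an entry of at least $(T-1)/2$.
\end{lemma}

\begin{proof}
Let $\delta\ge1$ be an integer such that all $\delta\beta_i$ are integers. After every $\delta T$
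pushes, \Pone{} enters $s_3$, pays $u$ a total of $\delta$ times, takes the loop $(0,a_i)$
exactly $\delta\beta_i$ times for each $i\ge2$, and undoes the pushes. This brings the total
weight back to $0$, so $s_1$ is winning.

Take a finite-memory winning strategy, and a reachable bottom strongly connected component of its
product with the game. Every closed walk in the component has nonnegative weight, hence weight
$0$, since the coordinates are paired. It follows that two paths in the component with the same
endpoints have the same weight. Moreover, by linear independence, the number of pushes in a
closed walk is $T$ times the number of payments of $u$. So it is at least $T$ times the number of
entries. A closed walk without pushes contains no payment, and then no other loop either, so it
is empty. Hence every infinite path in the component visits $s_1$ infinitely often.

Let $N=\lceil T\rceil-1$. Suppose that from every node over $s_1$ in the component, \Ptwo{} can
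provoke an entry within $N$ pushes. By doing so repeatedly, he produces a closed walk with at
least one entry and at most $N<T$ pushes per entry, which is impossible. So there is a node over
$s_1$ from which no sequence of at most $N$ pushes provokes an entry. Different multisets of
pushes have different weights, and therefore lead to different nodes over $s_1$. The memory is
thus at least $\binom{N+j}{j}\ge(T/j)^j$.

Finally, suppose that a winning credit has all entries at most $c$. By the pairing, \Pone{} can
keep the weight of all prefixes within norm $c$. This is a safety game on a finite graph, so he
can do it with finite memory. From the node found above, $N$ equal pushes change one coordinate
by $N$. Hence $2c\ge N\ge T-1$.\qed
\end{proof}

We can now state the main result.

\begin{theorem}[Tight bounds on credit and memory]\label{thm:mem}
For all $n\ge3$ and $k,W\ge1$, with $d=\min(k,n^2)$,
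\[
\Cred(n,k,W)=(nW)^{\Theta(d)}\qquad\text{and}\qquad\Mem(n,k,W)=(nW)^{\Theta(d^2)}.
\]
A single strategy achieves both upper bounds, for any number of priorities. For $d$ larger than
an absolute constant, the lower bounds hold without parity. The same memory bounds hold for
finite-memory winning strategies in multi mean-payoff parity games.
\end{theorem}

\begin{proof}
The upper bounds are Lemma~\ref{lem:box}. For the lower bounds, first let $d$ be large and put
$j=\lfloor d/169\rfloor$, so that $4j\le k$ and $13\sqrt j\le n$. We use two kinds of bases.
\begin{itemize}
\item For an integer $b\ge1$, the \emph{chain} $a_1=e_1$, $a_{i+1}=e_{i+1}-be_i$, with $u=e_j$,
has $T=b^{j-1}$.
\item The rows of the matrix given by (F3), suitably reordered and multiplied by $\pm1$, give a
basis of norm $1$ with $T\ge j^{j/3}$.
\end{itemize}
If $n\ge d^2$, take the long version with $\ell=\lfloor n/6j\rfloor\ge\sqrt n$ and the chain with
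$b=\ell W$. If $n<d^2$, then $n\le j^3$. Take the dense version with the better of the second
basis and the chain with $b=W$, so that $T\ge\max(W^{j-1},j^{j/3})\ge(jW)^{j/6}$. In both cases
$T\ge(nW)^{j/18}$, and in particular $T\ge j^2$ for large $d$. Lemma~\ref{lem:low} then gives
credit $(nW)^{\Omega(d)}$ and memory $(nW)^{\Omega(d^2)}$.

For bounded $d$, a one-dimensional example in the style of~\cite{CD12} suffices. Take a cycle of
$n$ states of \Pone{} with weights $-W$. One state has priority $1$ and a self-loop of weight
$1$, and the others have priority $0$. Starting just after this state requires credit
$(n-1)W\ge\sqrt{nW}$. A finite-memory winning strategy must at some point take the loop at least
$nW$ times in a row and then leave it, which requires memory at least $nW$.

The statement on mean-payoff follows from the equivalence recalled in Section~2.\qed
\end{proof}

\section{Optimal synthesis algorithm}

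Lemma~\ref{lem:box} is effective. In this section we turn it into an algorithm and show that the
resulting exponent is optimal under ETH.

\paragraph{{\bf The algorithm.}}
Enumerate $Y$ through an injective projection of $V_0$, build the box game, and solve it. This
parity game has size $N=(nW)^{O(d^2)}$ and the same priorities as $G$, apart from a losing sink.
The algorithm of Calude et al.~\cite{CJKLS17} solves it in time $N^{O(\log(\kappa+1))}$ for
$\kappa$ priorities. By \cite[Theorem~1]{Com26}, a recent preprint that builds on work of OpenAI,
the winning regions and memoryless winning strategies of a parity game can be computed in
deterministic polynomial time, which gives $N^{O(1)}$. We use this preprint only for running
times with an unbounded number of priorities.

The method can be run incrementally, since a win in a smaller box is already a win in $G$.
Without parity, the antichain algorithm of~\cite{CRR14} is complete with the threshold $2C$.
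Indeed, translate the winning positions of the box game by $(C,\dots,C)$ and close them upwards:
the result is a post-fixed point of its predecessor operator.

\paragraph{{\bf Lower bound.}}
A linear form with $2j$ coefficients can carry about $j^2\log W$ bits that a small game is able
to read. We extract these bits by iterating the tent map.

\begin{lemma}\label{lem:sat}
Let $j\ge1$. From a 3-CNF formula with $N$ variables, one can build in polynomial time a game
without parity, of dimension $2j$ and with $W\le2^{N/j^2}$, whose initial state is winning iff
the formula is unsatisfiable.
\end{lemma}

\begin{proof}
Let $b=\lceil N/j^2\rceil$ and $J=jb$. Adding unused variables, we name the variables $x_{a,i}$,
for $1\le a\le j$ and $1\le i\le J$. Let $\theta_i=2^te_{l+1}$, where $J-i=lb+t$ with $0\le t<b$.
For $\lambda\in\Q_{\ge0}^{2j}$, define
\[
\varphi_{a,0}=\lambda_{j+a},\qquad\varphi_{a,i}=|\varphi_{a,i-1}|-\lambda\cdot\theta_i .
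\]
Every pattern of strict signs for the $\varphi_{a,i}$ with $i\ge1$ is attained by some $\lambda$.
To see this, take $\lambda_{l+1}=2^{lb}$ for $0\le l<j$, so that $\lambda\cdot\theta_i=2^{J-i}$.
Then work backwards, setting $\varphi_{a,J}=\pm\frac12$ and
$\varphi_{a,i-1}=\pm(\varphi_{a,i}+2^{J-i})$ with the required signs, and with sign $+$ for
$\varphi_{a,0}$. This is consistent because $0<|\varphi_{a,i}|<2^{J-i}$ by induction.

The game is played in rounds, from an initial state $h$ and back. At $h$, \Pone{} picks a clause,
and then \Ptwo{} picks one of its literals, both with weight $0$. The literal $x_{a,i}$ leads to
a state $v^-_{a,i}$, and $\neg x_{a,i}$ leads to $v^+_{a,i}$. For $i\ge1$, both $v^+_{a,i}$ and
$v^-_{a,i}$ have edges to $v^+_{a,i-1}$ and to $v^-_{a,i-1}$. The state $v^+_{a,i}$ belongs to
\Pone{} and its edges have weight $-\theta_i$. The state $v^-_{a,i}$ belongs to \Ptwo{} and its
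edges have weight $\theta_i$. Finally, $v^\pm_{a,0}$ leads to $h$ with weight $\pm e_{j+a}$.

Suppose that \Pone{} maximises, and \Ptwo{} minimises, the product of $\lambda$ with the weight
of a round. By induction, the value from $v^\pm_{a,i}$ is $\pm\varphi_{a,i}$. So the value of a
round is negative iff every clause contains a literal $x_{a,i}$ with $\varphi_{a,i}>0$ or a
literal $\neg x_{a,i}$ with $\varphi_{a,i}<0$. Hence the formula is satisfiable iff this value is
negative for some $\lambda\ge0$.

If it is, \Ptwo{} makes the product of $\lambda$ with the total weight decrease linearly, and $h$
is not winning. Conversely, if $h$ is not winning, fix the memoryless strategy given by (F2). No
nonempty sequence of rounds consistent with it has nonnegative weight, as \Pone{} could repeat
such a sequence forever. By (F1), some $\lambda\ge0$ is negative on all these rounds, so the
value for this $\lambda$ is negative.\qed
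\end{proof}

\begin{theorem}[Optimal synthesis]\label{thm:alg}
(1) The synthesis problem reduces to one parity game of size $(nW)^{O(d^2)}$. By~\cite{Com26}, it
can thus be solved, within the bounds of Theorem~\ref{thm:mem}, in time $(nW)^{O(d^2)}$ times a
polynomial in the length of the input.
(2) Under ETH there is $c>0$ such that, for every sufficiently large fixed $k$, no algorithm
decides whether a state is winning in time $O(n^{ck^2})$, even without parity and with $W=1$.
(3) With weights in binary, this decision problem is coNP-hard already for $k=2$.
\end{theorem}

\begin{proof}
Item (1) was shown above, and (3) is Lemma~\ref{lem:sat} with $j=1$. For (2), ETH~\cite{IP01}
provides $\delta>0$ such that 3-SAT with $N$ variables cannot be solved in time
$O(2^{\delta N})$. Let $c=\delta/10$, fix $k\ge2$ with $ck^2\ge1$, and put
$j=\lfloor k/2\rfloor\ge k/3$. Subdividing the edges of the game of Lemma~\ref{lem:sat} gives
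weights of norm at most $1$ and $N^{O(1)}2^{N/j^2}$ states. An algorithm as in (2) would then
solve 3-SAT in time $N^{O(k^2)}2^{9cN}=O(2^{\delta N})$, a contradiction.\qed
\end{proof}

\begin{remark}
For a satisfiable formula, the strategy of \Ptwo{} in Lemma~\ref{lem:sat} also defeats the
mean-payoff objective, even against infinite memory. Items (2) and (3) therefore hold for multi
mean-payoff games as well. In particular, the quadratic exponent of~\cite{CV13} is optimal under
ETH.
\end{remark}

\section{Fixing the initial credit}

So far the credit was ours to choose. When it is prescribed, one needs the \emph{minimal} winning
credits of a state, for the componentwise order. These can be much larger than $C$ in some
coordinates. In this section $k\ge2$.

\paragraph{{\bf Upper bound.}}
We feed Theorem~\ref{thm:mem} into the induction of \cite{Rac78,BJK10,JLS15}, which moves the
small coordinates into the states.

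\begin{lemma}\label{lem:fixup}
All minimal winning credits have norm at most $(nW)^{2^{O(k\log k)}}$. Whether a given credit is
winning can be decided by solving at most $2^k$ parity games of size $(nW)^{2^{O(k\log k)}}$.
\end{lemma}

\begin{proof}
Fix an integer $\gamma\ge1$ such that $\Cred(n,k,W)\le(nW)^{\gamma k}$ always holds. Let
\[
B_0=(nW)^{\gamma k},\qquad B_i=B_{i-1}+W+\big((nB_{i-1}^{\,i}+2)W\big)^{\gamma k}.
\]
Then $B_i\le B_{i-1}^{O(k^2)}$ for $i\le k$, so $B_k=(nW)^{2^{O(k\log k)}}$. For
$I\subseteq\{1,\dots,k\}$ and $u\in\N^I$, call $(s,u)$ \emph{$I$-winning} if \Pone{} wins from $s$
with some credit that equals $u$ on $I$. We show by induction on $i=|I|$ that he then wins with
$u$ on $I$ and $B_i$ elsewhere. The case $i=0$ is Theorem~\ref{thm:mem}.

Let $i\ge1$. If $u(l)\ge B_{i-1}$ for some $l\in I$, apply the induction hypothesis to
$I\setminus\{l\}$. It shows that $(s,u)$ is $I$-winning iff its restriction is
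$(I\setminus\{l\})$-winning, and that $B_{i-1}$ suffices outside $I$.

The remaining pairs $(s,u)$, with $u\in\{0,\dots,B_{i-1}-1\}^I$, are the states of a game $G_I$
that inherits owners and priorities from $G$. Its edges update $u$, and keep their weights only
outside $I$. An edge that would leave the range is redirected, with weight $0$, to one of two
sinks with a loop of weight $0$. It goes to a sink of even priority if the new pair is
nonnegative and $I$-winning, and to a sink of odd priority otherwise.

An $I$-winning pair in the range is winning in $G_I$, by the same strategy. Conversely, if
$(s,u)$ is winning in $G_I$, then Theorem~\ref{thm:mem} gives a strategy that wins $G_I$ with
credit $B_i-B_{i-1}-W$ in each coordinate. Let \Pone{} follow it in $G$, starting with $B_i$
outside $I$. If the play leaves the range, it does so at an $I$-winning pair with at least
$B_{i-1}$ outside $I$, and he wins by the previous case. This completes the induction.

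Given a winning credit $v$, take $I=\{l\mid v(l)\le B_k\}$. The claim shows that $v$ is still
winning after truncation at $B_k$. For the decision problem, solve the games $G_I$ by increasing
$|I|$, using Lemma~\ref{lem:box}.\qed
\end{proof}

\paragraph{{\bf Lower bound.}}
As in~\cite{CS14}, we use complementary counters and let \Ptwo{} challenge claims about their
values. The extra factor $\log k$ comes from a chain of $j$ currencies, shared by all levels,
which raises the range of the counters to the power $j$ at each level. Each test is repeated
forever, so currency left over from another level is of no help.

\begin{lemma}\label{lem:fixlow}
Let $j,\ell\ge2$. There is a game without parity, of dimension $4(j+1)$, with weights bounded by
$W$ and $2(\ell+1)+2j(4j+2)$ states, in which a minimal winning credit has an entry of at least
$(\ell W)^{j^j}$.
\end{lemma}

\begin{proof}
The coordinates are $c_0,\dots,c_j$, and $x_i,\bar x_i,y_i$ for $0\le i\le j$. Let $T_0=\ell W$
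and $T_i=T_{i-1}^{\,j}$. A vector of $\N^k$ is \emph{$i$-normal} if $y_l=0$ for all $l\le i$ and
$x_l+\bar x_l=T_l$ for all $l<i$. For $z\in\{x_i,\bar x_i\}$ we build a state $\test(z)$ such
that, from an $i$-normal credit, \Pone{} wins iff $z\ge T_i$.

For $i=0$, a path of $\ell$ edges subtracts $T_0$ from $z$ and ends in a loop of weight $0$. For
$i\ge1$, write $x,\bar x,T$ for $x_{i-1},\bar x_{i-1},T_{i-1}$. At $\test(z)$, \Pone{} has the
following options.
\begin{itemize}
\item \emph{Mint}: a self-loop moves one unit from $z$ to $y_i$ and adds $1$ to $c_0$.
\item \emph{Exchange}, for each $0\le l<j$: the play passes through four new states. At the
first, \Pone{} has a self-loop that moves a unit from $x$ to $\bar x$. At the second, \Ptwo{} may
leave for $\test(\bar x)$. At the third, \Pone{} has a self-loop that moves a unit from $\bar x$
to $x$ and subtracts $1$ from $c_l$. At the fourth, \Ptwo{} either leaves for $\test(x)$, or
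returns to $\test(z)$ and adds $1$ to $c_{l+1}$.
\item \emph{Reset}: he subtracts $1$ from $c_j$ and moves to a new state of his own. There a
self-loop moves a unit from $y_i$ to $z$, and an edge returns to $\test(z)$.
\end{itemize}
These moves preserve $x+\bar x=T$, the sum $z+y_i$, and $(i-1)$-normality.

If $z\ge T^j$, then \Pone{} repeats the following. He mints $T^j$ times, converts these units of
$c_0$ into one unit of $c_j$ by exchanges with complete transfers, and resets completely. If
\Ptwo{} leaves, then the tested coordinate equals $T$, and \Pone{} wins by induction.

If $z<T^j$, then \Ptwo{} leaves as soon as a tested coordinate is below $T$, and wins by
induction. Suppose that this never happens and that the energy stays nonnegative. Then each
completed exchange trades exactly $T$ units of $c_l$ for one unit of $c_{l+1}$, and so preserves
$\Phi=\sum_lT^lc_l$. There are fewer than $T^j$ mints between two resets, so $\Phi$ decreases from
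each reset to the next. Hence there are finitely many resets, then finitely many mints, and then
finitely many exchanges. No self-loop can be repeated forever either, a contradiction.

Finally, take a $j$-normal credit with $x_j=T_j$ at $\test(x_j)$. It is winning, and it ceases to
be so if $x_j$ is decreased. So every minimal winning credit below it has
$x_j=T_j=(\ell W)^{j^j}$.\qed
\end{proof}

\begin{theorem}[Fixed initial credit]\label{thm:fixed}
For any number of priorities, minimal winning credits have norm at most $(nW)^{2^{O(k\log k)}}$.
By~\cite{Com26}, whether a given credit is winning can be decided within a time bound of the same
form, times a polynomial in the length of the input. For all large $k$, all $n\ge k^2$ and all
$W\ge1$, some game without parity has a minimal winning credit of norm
$(nW)^{2^{\Omega(k\log k)}}$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:fixup} with Lemma~\ref{lem:fixlow}, for $j=\lfloor k/4\rfloor-1$ and
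$\ell=\lfloor n/4\rfloor-1\ge\sqrt n$.\qed
\end{proof}

These games also give explicit minimal credits outside the singly exponential range explored by
the algorithm of~\cite{CRR14}, as asked for in that paper.

\section{Conclusion}

In multi energy parity games, the exponent of $nW$ is linear in the dimension for the initial
credit and quadratic for the memory, until the dimension reaches $n^2$
(Theorem~\ref{thm:mem}). The priorities do not affect either exponent. The same quadratic
exponent governs the time needed for synthesis, with a matching lower bound under ETH
(Theorem~\ref{thm:alg}). For a prescribed credit, the exponent $2^{\Theta(k\log k)}$ is tight for
the size of the minimal credits (Theorem~\ref{thm:fixed}). All these bounds are tight up to
constant factors in the exponents. We have not tried to optimise these constants, and their exact
values remain open.

\end{document}
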